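# Szegő curves for planar orthogonal polynomials with point charges in a non-Gaussian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the strong asymptotics, including the interior of the droplet, of the planar orthogonal polynomials for the weight $e^{-NQ(z)}\prod_j|z-a_j|^{2c_j}$. Here $Q$ is an arbitrary sufficiently small real-analytic perturbation of $|z|^2$, and the charges may lie on both sides of the droplet boundary. For generic configurations we determine the limiting distribution of the zeros. The proof uses no matrix Riemann–Hilbert problem.

## 1. Introduction

Let $P=P_N$ be the monic polynomial of degree $N$ that is orthogonal to all polynomials of lower degree in $L^2(\omega\,d^2z)$, where
$$\omega(z)=e^{-NQ(z)}\prod_{j=1}^\nu|z-a_j|^{2c_j},\qquad c_j>-1,\quad c_j\ne0 .$$

**Known results.**

- For $Q=|z|^2$ and one charge with $|a|\neq0,1$, Lee and Yang [LY1, Theorems 2 and 3] found the asymptotics of $P_N$ in the whole plane. The zeros approach a Szegő-type curve that does not depend on $c$. See also [BGM], and [BEG] for $|a|\approx1$.
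- The strongest extension known to me is [LY2]. It treats $Q=|z|^2$ with several charges in generic position in the punctured unit disc. It does not treat exterior charges, a charge at the origin, or non-generic configurations.
- The truncated unitary weight with one charge is treated in [DMMS]. Charges proportional to $N$ in Gaussian or spherical weights are treated in [BBLM, KKL, BFKL]. All the works listed so far use a matrix Riemann–Hilbert problem that depends on the special form of $Q$.
- For general $Q$, Hedenmalm and Wennman [HW] obtained the asymptotics outside the droplet and in a shrinking layer inside it. Hedenmalm [H] widened the layer to $N^{-1/4}$. These results do not reach the zeros. The problem of going further for general $Q$ is raised in [LY2, §1] and [KKL, §2.3].

**What is new.** Theorem 2 extends the strong asymptotics of [LY1, LY2] in two directions at once.

1. The potential ranges over a full neighbourhood of $|z|^2$ among real-analytic functions. It needs no symmetry, and $\Delta Q$ need not be constant.
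2. Any finite number of interior and exterior charges is allowed, including a charge at the origin and the non-generic configurations left out of [LY2]. This is new even for $Q=|z|^2$.

For one exterior charge, the interior error $O(N^{-1/2})$ of [LY1] is also improved to $O(N^{-1})$.

The neighbourhood of $|z|^2$ is not explicit, and charges on the unit circle or at mirror-image points are excluded. I do not extend three refinements from [LY1]: the $O(N^{-\infty})$ outer error, the local formulas on discs of fixed size, and uniformity as $c\to0$.

**Sources of ideas.** Chains and radial cuts come from [LY2], and the reduction to contours by Stokes' theorem from [BBLM]. Section 3 adapts the ansatz of [H]. Section 4 adapts the Bergman kernel construction of [BBS, RSV] to a point charge, using the Mittag-Leffler model kernel (see [AKS]).

## 2. The result

The charges $a_j$ are distinct, not all zero, and satisfy
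$$a_j\bar a_k\neq1\quad\text{for all }j,k,\text{ including }j=k. \tag{2.1}$$
Call $j$ *interior* if $|a_j|<1$ and *exterior* if $|a_j|>1$.

For $R\ge10$, let $\mathcal Q_R$ be the class of Borel functions $Q:\mathbb C\to(-\infty,\infty]$ such that:

- for $|z|<R$ we have $Q(z)=Q(z,\bar z)$, where $Q(z,s)$ is holomorphic for $|z|,|s|<R$ and $|Q(z,s)-zs|\le1/R$;
- $Q(z)\ge3\log|z|$ for $|z|\ge R$.

These classes decrease with $R$. For example, $|z|^2+\epsilon(|z|^4+\operatorname{Re}z^3)\in\mathcal Q_R$ for small $\epsilon\geq0$.

Throughout, $o(1)$ refers to $R\to\infty$, uniformly in $Q\in\mathcal Q_R$. The symbol $O(\cdot)$ refers to $N\to\infty$ with $Q$ fixed. Subscripts $z,s$ denote partial derivatives, $f^*(s)=\overline{f(\bar s)}$, and powers are principal. Put
$$\rho(z,s)=\prod_j\big((z-a_j)(s-\bar a_j)\big)^{c_j},\qquad E_c(x)=\sum_{m\ge0}\frac{x^m}{\Gamma(m+c+1)} .$$
The function $\rho$ is holomorphic wherever the segment $[z,\bar s]$ contains no charge. We write $\rho_k$ for $\rho$ with its $k$-th factor omitted.

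### The droplet

Fix a small $\delta_0\in(0,1/4]$. It depends only on the $a_j$ and is specified in Section 6.

**Lemma 1.** For large $R$ and $Q\in\mathcal Q_R$ there exist:

- an analytic Jordan curve $\Sigma$ with exterior conformal map $\phi(z)=z(1+o(1))$;
- a function $g(z)=\log z+o(1)$ on $|z|\ge\delta_0$, with $g-\log z$ holomorphic and zero at $\infty$;
- a holomorphic function $S(z)=1/z+o(1)$ on $\delta_0\le|z|\le1/\delta_0$, equal to $\bar z$ on $\Sigma$;
- a real constant $\ell=1+o(1)$.

They satisfy
$$Q(z,s)-g(z)-g^*(s)-\ell=V(z,s)^2\qquad(\delta_0\le|z|\le2,\ |zs-1|\le\tfrac12),$$
where $\log z+\log s$ is read as $\log(zs)$. Here $V$ is holomorphic and vanishes exactly on $s=S(z)$. It is within $o(1)$ of the branch of $\sqrt{zs-1-\log zs}$ that behaves like $(zs-1)/\sqrt2$.

Let $A$ be holomorphic and zero-free outside $\Sigma$, with $A(\infty)=1$, and let $\lambda>0$. They are determined by
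$$|A(z)|^2\rho(z,\bar z)=\lambda|\phi'(z)|\sqrt{Q_{zs}(z,\bar z)/2}\quad\text{on }\Sigma .$$
Put
$$B=\frac{\lambda\phi'}{\phi A},\qquad \Psi(s)=\sqrt{\pi/N}\,e^{-N\ell}B^*(s)e^{-Ng^*(s)} .$$
We show in Section 3 that on $\Sigma$
$$A(z)=\frac{B^*(S(z))\,V_z(z,S(z))}{\rho(z,S(z))}. \tag{2.2}$$
This formula defines $A$ inside $\Sigma$ wherever $\rho(z,S(z))$ is defined. For exterior $k$, define $\beta_k=1/\bar a_k+o(1)$ by $S(\beta_k)=\bar a_k$.

### Chains

A *chain* is a sequence $\alpha=(k,j_1,\dots,j_m)$, $m\geq0$, where $k$ is $0$ or an exterior index and the $j_i$ are distinct interior indices. Write $\alpha j$ for $\alpha$ with $j$ appended. Define
$$\begin{aligned}
U_{(0)}(z)&=\operatorname{Re}g(z)&&(|z|\ge\delta_0),\\
U_{(k)}(z)&=\operatorname{Re}\big(Q(z,\bar a_k)-g(a_k)\big)-\ell&&(|z|\le|\beta_k|),\\
U_{\alpha j}(z)&=U_\alpha(a_j)+\operatorname{Re}Q(z,\bar a_j)-Q(a_j)&&(|z|\le1),
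\end{aligned}$$
with value $-\infty$ outside the indicated sets. Let $U=\max_\alpha U_\alpha$. A chain is *dominant* at $z$ if $U_\alpha(z)=U(z)$.

Each chain contributes a term $T_\alpha$. For $\alpha=(0)$, put $T_{(0)}=Ae^{Ng}$ and $s_\alpha(z)=S(z)$. If $\alpha$ ends in $k\geq1$, put $s_\alpha(z)=\bar a_k$ and
$$T_\alpha(z)=-C_\alpha\frac{N^{c_k}}{\Gamma(c_k)}\,\frac{Q_{zs}(z,\bar a_k)}{(z-a_k)\,\rho_k(z,\bar a_k)}\left(\frac{\zeta_k(z)}{z-a_k}\right)^{c_k-1}e^{NQ(z,\bar a_k)} . \tag{2.3}$$
Here $\zeta_k(z)=Q_s(z,\bar a_k)-Q_s(a_k,\bar a_k)$ for interior $k$, and $\zeta_k(z)=Q_s(z,\bar a_k)-\overline{g'(a_k)}$ for exterior $k$.

The constants are defined recursively, starting from $C_{(k)}=\Psi(\bar a_k)$. With $s=s_\alpha(a_j)$, set
$$\xi_{\alpha j}=Q_z(a_j,s)-Q_z(a_j,\bar a_j),$$
$$t_{\alpha j}=\Big(\frac{\xi_{\alpha j}}{s-\bar a_j}\Big)^{c_j}\lim_{z\to a_j}T_\alpha(z)\big((z-a_j)(s_\alpha(z)-\bar a_j)\big)^{c_j},$$
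$$C_{\alpha j}=\frac{t_{\alpha j}\,\rho_j(a_j,\bar a_j)\,e^{-NQ(a_j)}}{N\,\xi_{\alpha j}\,Q_{zs}(a_j,\bar a_j)^{c_j}}. \tag{2.4}$$
The limit simply removes the $j$-th factor of $\rho$ from (2.2) or (2.3). Wherever $T_\alpha$ is used below, $|T_\alpha|$ equals $e^{NU_\alpha}$ times a power of $N$ times a nonvanishing function independent of $N$.

**Theorem 2.** There is an $R$, depending only on the points $a_j$ and on $\max c_j$, such that the following hold for every $Q\in\mathcal Q_R$.

**(a)** Suppose $z_0$ is neither an interior charge nor a point $\beta_k$ at which $(0)$ is dominant. Then, uniformly in a fixed neighbourhood of $z_0$,
$$P_N(z)=\sum_{\alpha\text{ dominant at }z_0}T_\alpha(z)\big(1+O(N^{-1})\big). \tag{2.5}$$
On $|z|\ge1$ we have $P_N=T_{(0)}(1+O(N^{-1}))$ uniformly.

**(b)** For interior $j$ and bounded $x$,
$$P_N\Big(a_j+\frac xN\Big)=N^{c_j}e^{xQ_z(a_j,\bar a_j)}\sum_\alpha t_{\alpha j}\big(E_{c_j}(\xi_{\alpha j}x)+O(N^{-1})\big).$$
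The sum is over the chains that are dominant at $a_j$ and do not contain $j$.

**(c)** If $(0)$ is dominant at $z_0=\beta_k$, then so is $(k)$. For $z=\beta_k+O(N^{-1/2})$, formula (2.5) holds with these two terms replaced by
$$T_{(0)}(z)\,x^{c_k}\big(e^{x^2/4}D_{-c_k}(x)+O(N^{-1/2})\big),\qquad x=\sqrt{2N}\,V(z,\bar a_k).$$
Here $D_{-c}$ is the parabolic cylinder function, and $T_{(0)}x^{c_k}$ extends holomorphically to $\beta_k$.

**Corollary 3.** Suppose in addition that, for each interior $j$, only one chain not containing $j$ is dominant at $a_j$. Then the zeros of $P_N$ accumulate only on the set $\mathcal S$ where at least two chains are dominant. The normalized zero counting measures converge weakly to $\frac1{2\pi}\Delta U$, which does not depend on the $c_j$. If the extra hypothesis holds for $|z|^2$, it holds for all $Q\in\mathcal Q_R$.

For one interior charge the hypothesis is automatic, and $\mathcal S$ is the deformed Szegő curve
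$$\operatorname{Re}\big(g(z)-Q(z,\bar a)\big)=\operatorname{Re}g(a)-Q(a),\qquad \delta_0\le|z|\le 1 .$$

For $Q=|z|^2$ and $\nu=1$, formula (2.3) gives exactly the interior terms in Theorems 2 and 3 of [LY1]. In non-generic configurations, for some of which [LY2] expects a new local behaviour, part (b) gives a sum of several Mittag-Leffler functions.

## 3. Outside the droplet

**Proof of Lemma 1.** Use the Banach algebra of Laurent series $\sum x_mt^m$ with norm $\sum|x_m|(4/\delta_0)^{|m|}$. Consider $f(t)=bt+\sum_{m\ge0}f_mt^{-m}$ with $b>0$ and $\|f-t\|\le1$. Put $f^\#(t)=f^*(1/t)$ and
$$Y=Q_z(f,f^\#)-f^\#=\sum Y_mt^m .$$
The map $f\mapsto Y$ has size and Lipschitz constant $o(1)$. By the contraction principle, the equations
$$f_m=-\overline{Y_m}\quad(m\ge0),\qquad b-1/b=-\operatorname{Re}Y_{-1}$$
have a solution with $\|f-t\|=o(1)$. This $f$ is univalent on $|t|>\delta_0/3$. Set $\phi=f^{-1}$, $\Sigma=f(\{|t|=1\})$ and $S=f^\#\circ\phi$.

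The series $Q_z(f,f^\#)$ has only negative powers. So $Q_z(z,S(z))$ extends to a function $g'(z)=\gamma/z+\cdots$ holomorphic up to $\infty$, and $\operatorname{Re}\gamma=1$. Moreover $\gamma=\frac1{2\pi i}\oint_\Sigma\partial Q\,dz$ is real, because $\oint_\Sigma dQ=0$. Hence $\gamma=1$, and this defines $g$.

The gradient of $Q-2\operatorname{Re}g$ vanishes on $\Sigma$, so this function has a constant value $\ell$ there. By analytic continuation, $Q(z,s)-g(z)-g^*(s)-\ell$ has a double zero on $s=S(z)$. By the maximum principle, its quotient by $(s-S(z))^2$ is within $o(1)$ of the zero-free quotient for $Q=|z|^2$. Taking a square root gives $V$. ∎

On $\Sigma$ we have $Q_{zs}=2V_zV_s=2|V_z|^2$. The real function $V(z,\bar z)$ increases in the outward direction, so
$$V_z=\sqrt{Q_{zs}/2}\;\frac{\phi'}{\phi|\phi'|}\quad\text{on }\Sigma.$$
This proves (2.2). Also, on $\{|z|\ge\delta_0\}$ minus any neighbourhood of $\Sigma$, the function $Q-2\operatorname{Re}g-\ell$ is at least a positive multiple of $\log(2+|z|)$.

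Define the Cauchy transform
$$\psi(s)=\frac1\pi\int\frac{P(w)\omega(w)}{s-\bar w}\,d^2w,\qquad\text{so that}\quad\partial_{\bar s}\psi=(P\omega)(\bar s).$$

**Lemma 4.** We have $\|P\|_\omega^2\asymp N^{-1/2}e^{-N\ell}$. At positive distance outside $\Sigma$, $P=T_{(0)}(1+O(N^{-1}))$ uniformly. For $\bar s$ in a compact set outside $\Sigma$ that avoids the charges, $\psi(s)=\Psi(s)(1+O(N^{-1}))$.

*Proof.* Write $F=T_{(0)}$. Let $\chi$ be a cutoff equal to $1$ near and outside $\Sigma$, and vanishing slightly further inside. Laplace's method gives $\|\chi F\|^2_\omega\asymp N^{-1/2}e^{-N\ell}$.

*A nearby polynomial.* Let $\hat Q$ equal $Q$ inside $\Sigma$ and $2\operatorname{Re}g+\ell$ outside. It is subharmonic, Lipschitz, and at most $Q$. Hörmander's theorem [Hö, Theorem 4.4.2] gives $v$ with $\bar\partial v=F\bar\partial\chi$ and
$$\int|v|^2e^{-N\hat Q}(1+|z|^2)^{-2}\le\int|F\bar\partial\chi|^2e^{-N\hat Q}=O(e^{-N(\ell+2\kappa)})$$
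for some $\kappa>0$. By its growth, the entire function $\chi F-v$ is a polynomial of degree at most $N$. Cauchy's formula on discs of radius $1/N$ gives
$$|v|^2e^{-N\hat Q}\le C(1+|z|)^4e^{-N(\ell+\kappa)}.$$
So $\|v\|_\omega/\|\chi F\|_\omega$ is exponentially small. The same is true of $ve^{-Ng}$ on $|z|=2$, and hence at $\infty$. Normalizing, we get a monic $\tilde P$ of degree $N$ for which $\|\tilde P-\chi F\|_\omega/\|\chi F\|_\omega$ is exponentially small.

*Approximate orthogonality.* Work in a thin fixed collar $|V|\le\delta_1$, where $V=V(z,\bar z)$. By (2.2), the function $Z=(\bar B\,\partial V-A\rho(z,\bar z))/(2V\partial V)$ is smooth. Put
$$\Theta=e^{-N\ell-N\bar g}\Big(\bar B\int_{-\infty}^Ve^{-Nt^2}dt+N^{-1}Ze^{-NV^2}\Big).$$
Then
$$\partial\Theta=e^{-N\ell-N\bar g-NV^2}(A\rho+N^{-1}\partial Z)=F\omega\,(1+O(N^{-1})).$$

Let $\deg q<N$, and apply Stokes' theorem to $\int\bar q\,\partial\Theta$ over the collar. The main boundary term is a multiple of the conjugate of $\oint qBe^{-Ng}dz$. It vanishes because the integrand decays like $z^{-2}$. The other boundary terms are $O(N\|q\|_\omega e^{-N(\ell+\delta_1^2)/2})$, since $|q|\le CN\|q\|_\omega e^{NQ/2}$ on the collar. Off the collar, use Cauchy–Schwarz. We obtain
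$$|\langle\tilde P,q\rangle_\omega|\le CN^{-1}\|q\|_\omega\|\chi F\|_\omega.$$
Taking $q=\tilde P-P$ gives
$$\|P-\chi F\|_\omega\le CN^{-1}\|\chi F\|_\omega. \tag{3.1}$$

*Pointwise estimates.* By (3.1), some level curve $V=t\in[0,N^{-1/2}]$ has $\int|P/F-1|^2|dz|=O(N^{-2})$. Cauchy's formula in its exterior proves the claim for $P$.

Orthogonality of $P$ to its difference quotient gives
$$P^*(s)\psi(s)=\frac1\pi\int\frac{|P(w)|^2\omega(w)}{s-\bar w}\,d^2w .$$
Near $w=\bar s$ the density is exponentially smaller than $e^{-N\ell}$. Elsewhere use (3.1) and Laplace's method. With relative error $O(N^{-1})$, the right side equals
$$\sqrt{\pi/N}\,e^{-N\ell}\frac\lambda{2\pi}\int_\Sigma\frac{|\phi'(w)||dw|}{s-\bar w}=\sqrt{\pi/N}\,e^{-N\ell}\lambda\,(\phi'/\phi)^*(s).$$
Dividing by $P^*$ finishes the proof. ∎

We write $f\preceq m$, and say that $f$ has *exponent* at most $m$, if $f=O(e^{N(m+o(1))})$. Lemma 4 and the mean value inequality on annuli of size comparable to $1/N$ give, on fixed bounded sets,
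$$P(w)\preceq\tfrac12(|w|^2-1). \tag{3.2}$$
On fixed compact subsets of $|s|>1$ that avoid the $\bar a_j$,
$$\psi(s)\preceq-1-\log|s|,\qquad(P\omega)(\bar s)\preceq\log|s|-|s|^2. \tag{3.3}$$
The distance to the charges affects only the implied constants, and not the $o(1)$ terms.

## 4. An inversion formula

Fix $|p|<1$ and $c>-1$, allowing $c=0$. Define $D$, $G$ and $\omega_0$ by
$$D(w,s)=Q(w,s)-Q(w,\bar p)-Q(p,s)+Q(p)=(w-p)(s-\bar p)G(w,s),$$
$$\omega_0(w,s)=\big((w-p)(s-\bar p)\big)^ce^{-ND(w,s)} .$$
Let $\mathcal L_\delta h(s)=\int h(w)\omega_0(w,s)\,dw$, integrated over the initial piece of length $\delta$ of the segment from $p$ to $\bar s$.

**Lemma 5.** Fix $0<\delta\le1\le L$. For large $R$ there is a kernel
$$K(z,s)=N^{c+1}\Big[\big(Q_{zs}+O(N^{-1})\big)G^cE_c(ND)+O(N^{-1})\Big](z,s) \tag{4.1}$$
on $|z-p|\le\delta/4$, $|s-\bar p|\le L$. The error terms are holomorphic, and the last one is zero if $c=0$. For every $h$ holomorphic on $|w-p|\le\delta$,
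$$h(z)=\frac1{2\pi i}\oint_{|s-\bar p|=L}K(z,s)\,\mathcal L_\delta h(s)\,ds+O\big(e^{-NL\delta/2}\max|h|\big).$$

*Proof.* Translate so that $p=0$. Put $\varrho=R/6$, and let $|z|\le1/4$, $|w|\le1$, $|s|\le3\varrho$. The functions
$$G,\qquad\theta=\frac{D_s(z,s)-D_s(w,s)}{z-w},\qquad\theta_0=\frac{D_s(w,s)}w$$
are averages of $Q_{zs}$, so they are $1+o(1)$. Put $\tau(w,s)=G^{c-1}\theta_0$. Everything below depends holomorphically on the parameter $z$. Norms are supremum norms, and $C_0$ denotes constants independent of $R$ and $N$.

*Step 1.* Every holomorphic $f(w,s)$ can be written as $b(s)-(z-w)\theta J(w,s)$, with $b(s)=f(z,s)$. By the maximum principle, $\|b\|,\|J\|\le C_0\|f\|$.

Start with $f_0=\theta$. Decompose $f_m$ into $b_m,J_m$, and put $f_{m+1}=N^{-1}\partial_sJ_m$. Shrink the $s$-radius by $\varrho/2$ in the first step and by $\varrho/(2N)$ in each of the next $N$ steps. Cauchy's estimate gives $f_1=O(N^{-1})$ and $\|f_{m+1}\|\le(C_0/R)\|f_m\|$.

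The functions $b=\sum_0^Nb_m$ and $Y=1+(z-w)\sum_0^NJ_m$ are therefore bounded on $|s|\le2\varrho$. They satisfy $b=Q_{zs}(z,s)+O(N^{-1})$ and
$$Y_s+N(z-w)\theta Y=N(z-w)(b+f_{N+1}). \tag{4.2}$$

*Step 2.* Every holomorphic $f$ can also be written as
$$f=x(w)\tau+s\,y(s)+ws\theta_0Z(w,s).$$
To see this, take $x=f(w,0)/\tau(w,0)$, and let $y$ be the value of $(f-x\tau)/s$ at $w=0$. If the $s$-radius is at least $\varrho$, then $\|x\|\le C_0\|f\|$ and $\|y\|,\|Z\|\le C_0\|f\|/\varrho$.

Start with $\tilde f_0=(Y\tau(z,s)-\tau(w,s))/(z-w)$, which is holomorphic and bounded. Decompose $\tilde f_m$, and put $\tilde f_{m+1}=N^{-1}(s\partial_sZ_m+cZ_m)$, shrinking the radius by $\varrho/N$ each time. Again $\|\tilde f_{m+1}\|\le(C_0/R)\|\tilde f_m\|$. Summing over $m<N$ gives bounded $x,y,Z$ on $|s|\le\varrho$ with
$$\tilde f_0-x\tau-ws\theta_0Z+N^{-1}(sZ_s+cZ)=sy+\tilde f_N. \tag{4.3}$$

*Step 3.* Put $\mathcal E=N^cG^cE_c(ND)$ and $n_c=N^c/\Gamma(c)$, so that $n_0=0$. The identity $tE_c'(t)+cE_c(t)=tE_c(t)+1/\Gamma(c)$ gives
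$$\mathcal E_s+\frac cs\mathcal E=ND_s\mathcal E+\frac{n_c\tau}s. \tag{4.4}$$
With $\omega_0=\omega_0(w,s)$, define $K=Nb\,\mathcal E(z,s)+n_cy$ and
$$H(w,s)=Y\mathcal E(z,s)\omega_0+\big(1+(z-w)x\big)\big(1-\mathcal E(w,s)\omega_0\big)+\frac{n_c}N(z-w)Z\omega_0 .$$
Then $K$ has the form (4.1), and $H(z,s)=1$. Equations (4.2)–(4.4) give
$$H_s=(z-w)\Big(K+Nf_{N+1}\mathcal E(z,s)+\frac{n_c\tilde f_N}s\Big)\omega_0 .$$
Note that $|E_c(t)|+|E_c'(t)|\le C(1+|t|)e^{|t|}$. So on $|s|=L$, the last two terms in the parentheses are $O(e^{-NL\delta/2})$ once $R$ is large.

*Step 4.* Let $|z|=\delta/4$. Apply the Cauchy–Pompeiu formula to $h(w)H(w,s(w))$ on $0<|w|\le\delta$, where $s(w)=L\bar w/|w|$. The origin contributes nothing, since for fixed $N$ we have $|H|\le C(1+|w|^c)$ with $c>-1$. For $w=te^{i\vartheta}$ we have $dw\wedge ds=-iL\,dt\wedge d\vartheta$. Hence, up to the permitted error,
$$h(z)=\frac1{2\pi i}\oint_{|w|=\delta}\frac{hH\,dw}{w-z}+\frac L{2\pi}\iint hK\omega_0\,dt\,d\vartheta .$$
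The last term is $\frac1{2\pi i}\oint K\,\mathcal L_\delta h\,ds$.

On $|w|=\delta$ we have $D(w,s)=L\delta(1+o(1))$ and $|D(z,s)|=L\delta(\frac14+o(1))$. Also $1-\mathcal E(w,s)\omega_0=\Gamma(c,ND(w,s))/\Gamma(c)$, where $\Gamma(c,\cdot)$ is the upper incomplete gamma function. So $H=O(e^{-NL\delta/2})$ there. The maximum principle extends the result to $|z|\le\delta/4$. ∎

## 5. A representation of $P$ inside the droplet

From now on all variables lie in fixed bounded sets, and $R$ is chosen last.

Let $p$ be any point. A charge $a_k\ne p$ is *visible* from $p$ if the open segment $(p,a_k)$ contains no charge. For each visible charge define the ray
$$\mathcal R_k=\{\bar a_k+t(\bar a_k-\bar p):t\ge0\}.$$
These rays are disjoint and contain every $\bar a_j\neq\bar p$. Let $\Omega_p$ be their complement. Let $c=c_j$ if $p=a_j$, and $c=0$ if $p$ is not a charge. Put
$$W_p(w)=\prod_{a_j\ne p}\Big(\frac{w-a_j}{p-a_j}\Big)^{c_j},\qquad M_p(s)=\prod_{a_j\ne p}\big((p-a_j)(s-\bar a_j)\big)^{c_j}.$$
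For $s\in\Omega_p$ and $w\in(p,\bar s]$,
$$\rho(w,s)=W_p(w)M_p(s)\big((w-p)(s-\bar p)\big)^c. \tag{5.1}$$
Integrating along the segment, define
$$\psi_p(s)=\psi(s)-\int_p^{\bar s}P(w)\rho(w,s)e^{-NQ(w,s)}dw,\qquad s\in\Omega_p .$$
We write $\psi_k$ for $\psi_{a_k}$.

**Lemma 6.**

1. $\psi_p$ is holomorphic in $\Omega_p$.
2. At positive distance from the $\bar a_j$, uniformly up to the rays,
$$e^{NQ(p,s)}\big(\psi_p(s)-\psi(s)\big)\preceq\tfrac12(|p|^2-1). \tag{5.2}$$
3. If $a_k$ is visible from $p$, then $(\psi_p-\psi_k)/M_p$ extends holomorphically across $\mathcal R_k$.

*Proof.* (1) The $\bar s$-derivative of the integral is $(P\omega)(\bar s)$, which cancels that of $\psi$. Since $c>-1$, both terms tend to zero as $s\to\bar p$ after multiplication by $s-\bar p$. So the singularity at $\bar p$ is removable.

(2) By (3.2), the function $P(w)e^{N(Q(p,s)-Q(w,s))}$ has exponent at most
$$\tfrac12(|p|^2-1)+\tfrac12\big(|w-\bar s|^2-|p-\bar s|^2\big). \tag{5.3}$$
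The second term is nonpositive on the segment. The integral of $|\rho|$ over the segment is uniformly bounded because all $c_j>-1$.

(3) Take $s$ near $\mathcal R_k$ but off the line containing it. The triangle with vertices $p,a_k,\bar s$ contains no charge other than $a_k$ and possibly $p$. By Cauchy's theorem and (5.1),
$$\frac{\psi_p(s)-\psi_k(s)}{M_p(s)}=-\int_p^{a_k}P(w)W_p(w)\big((w-p)(s-\bar p)\big)^ce^{-NQ(w,s)}dw .$$
The right side is holomorphic near $\mathcal R_k$. ∎

Now let $|p|<1$. Put $r=r(p)=1/|p|$, or $r=1/\delta_0$ if $p=0$. Define
$$h(w)=P(w)W_p(w)e^{-N(Q(w,\bar p)-Q(p))},\qquad X_p(s)=\frac{e^{NQ(p,s)}}{M_p(s)}\big(\psi_p(s)-\mathbf 1_{|s|>r}\psi(s)\big).$$
Choose $\delta\le1$ smaller than the distance from $p$ to every charge $a_j\neq p$.

Let $\mathcal D=\{|s-\bar p|<L\}$. Let $\mathcal T_k$ be the closed $\eta$-neighbourhood of $\mathcal R_k$, with $\eta$ small, and let $\mathcal D'=\mathcal D\setminus\bigcup\mathcal T_k$. Define the complex measure $\mu$ as $e^{NQ(p,s)}/M_p(s)$ times the sum of
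$$\begin{aligned}
&\psi(s)\,\frac{ds}{2\pi i}&&\text{on }\{|s|=r\}\cap\mathcal D',\\
&(P\omega)(\bar s)\,\frac{d^2s}\pi&&\text{on }\{|s|>r\}\cap\mathcal D',\\
&-\big(\psi_k-\mathbf 1_{|s|>r}\psi\big)\frac{ds}{2\pi i}&&\text{on each }\partial(\mathcal T_k\cap\mathcal D).
\end{aligned}$$
All curves are oriented counterclockwise. We call these the circle, area and tube parts of $\mu$.

**Proposition 7.** Given $m$, take $L$ large and then $R$ large. Up to errors $\preceq-m$, the following hold.

For $|z-p|\le\delta/4$,
$$h(z)=\int K(z,s)\,d\mu(s). \tag{5.4}$$
For $s\in\mathcal D'$ with $|s|\le L/2$ and $|s|\ne r$,
$$X_p(s)=\int\left[\frac{\xi'(t)}{\xi(t)-\xi(s)}\Big(\frac{G(p,t)}{G(p,s)}\Big)^c+O(N^{-1})\right]d\mu(t). \tag{5.5}$$
Here $\xi(s)=Q_z(p,s)-Q_z(p,\bar p)=(s-\bar p)G(p,s)$, and the $O$-term is holomorphic on $\overline{\mathcal D}\times\overline{\mathcal D}$.

Moreover, the part of $\mu$ in $|s|\ge L/2$ has total variation $\preceq-m$.

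*Proof.* By (3.3) and (5.2), for large $|s|$ the area and tube densities have exponents at most
$$|s|+\log|s|-|s|^2\qquad\text{and}\qquad\tfrac12(|a_k|^2-1)+\operatorname{Re}((p-a_k)s).$$
Both tend to $-\infty$, the second along $\mathcal T_k$. This proves the last assertion. It also shows that replacing $L$ by $2L$ changes $\mu$ negligibly.

Let $f$ be holomorphic on $\overline{\mathcal D}$. Apply Stokes' theorem to $fX_p\,ds$ on the parts of $\mathcal D'$ inside and outside $|s|=r$. On each closed curve $\partial(\mathcal T_k\cap\mathcal D)$, Lemma 6(3) lets us replace $\psi_p$ by $\psi_k$. This gives
$$-\frac1{2\pi i}\oint_{\partial\mathcal D}fX_p\,ds=\int f\,d\mu. \tag{5.6}$$

By (5.1) and (5.3), on $\partial\mathcal D$ we have $-X_p=\mathcal L_\delta h$ up to an error $\preceq1-L\delta$. Also $K\preceq L\delta/4$, and $h\preceq1$ on $|w-p|\le\delta$. Lemma 5 and (5.6) now give (5.4).

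Similarly, on $|s-\bar p|=2L$ we have $-X_p=\mathcal L_{\delta/4}h$ up to an error $\preceq1-L\delta/2$. Inserting (5.4) gives, up to a negligible error,
$$-X_p(s)=\int\mathcal K(s,t)\,d\mu(t),\qquad\mathcal K(s,t)=\mathcal L_{\delta/4}[K(\cdot,t)](s). \tag{5.7}$$

To evaluate $\mathcal K$, substitute $w=p+v/(N(s-\bar p))$ with $v>0$. Since $|t-\bar p|\le|s-\bar p|/2$, the integrand is bounded by $Cv^ce^{-v/3}$. Freezing $Q_{zs}$ and $G$ at $w=p$ changes it by at most $CN^{-1}v^ce^{-v/3}$. Use $Q_{zs}(p,t)=\xi'(t)$ and integrate the series of $E_c$ term by term. The resulting series is geometric, and we get
$$\mathcal K=\mathcal K_0+O(N^{-1}),\qquad\mathcal K_0(s,t)=\frac{\xi'(t)}{\xi(s)-\xi(t)}\Big(\frac{G(p,t)}{G(p,s)}\Big)^c .$$

Now take $s$ as in (5.5). Repeat the proof of (5.6) with radius $2L$ and $f(t)=1/(t-s)$. Up to a negligible error,
$$X_p(s)=\int\frac{d\mu(t)}{t-s}+\frac1{2\pi i}\oint_{|s'-\bar p|=2L}\frac{X_p(s')}{s'-s}\,ds'.$$
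Insert (5.7). Since $\xi'=1+o(1)$, the function $\xi$ is univalent on this disc, and the residue theorem gives
$$\frac1{2\pi i}\oint\frac{\mathcal K_0(s',t)}{s'-s}\,ds'=\mathcal K_0(s,t)+\frac1{t-s}.$$
This proves (5.5). ∎

## 6. Exponential bounds

This section needs only the geometry of the Gaussian case. For $|z|\le1$ put
$$u_{(0)}(z)=\log|z|,\qquad u_{(k)}(z)=\operatorname{Re}(z\bar a_k)-1-\log|a_k|,$$
$$u_{\alpha j}(z)=u_\alpha(a_j)+\operatorname{Re}((z-a_j)\bar a_j),$$
where $u_{(k)}(z)=-\infty$ if $|za_k|>1$. Let $u=\max_\alpha u_\alpha$. Call $\alpha$ *active* at $p$ if $u_\alpha(p)=u(p)$.

Since some $a_j\neq0$, the function $u$ is bounded below. We choose $\delta_0$ so that $\log\delta_0<\inf u$, and so that $\delta_0<|a_j|<1/\delta_0$ for all $a_j\ne0$.

For a cycle of points $b_0,b_1,\dots,b_n=b_0$,
$$\sum_i\operatorname{Re}\big((b_{i+1}-b_i)\bar b_i\big)=-\tfrac12\sum_i|b_{i+1}-b_i|^2. \tag{6.1}$$
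So a chain that is active at $a_j$ can contain $j$ only as its last entry. It follows that, for interior $j$,
$$u(p)\ge u(a_j)+\operatorname{Re}((p-a_j)\bar a_j). \tag{6.2}$$
If equality holds, a chain ending in $j$ is active at $p$ exactly when it is active at $a_j$. Otherwise no such chain is active at $p$.

We have $u_{(0)}(z),u_{(k)}(z)\le|z|-1\le\frac12(|z|^2-1)$. By induction, $u_{\alpha j}(z)\le\frac12(|z|^2-1)-\frac12|z-a_j|^2$. Hence only $(0)$ is active near the unit circle.

Fix $|p|<1$, and let
$$\varphi_p(s)=\operatorname{Re}(ps)-1-\log|s| .$$
By (3.3), this bounds the exponent of $e^{NQ(p,s)}\psi(s)$. Put $r_k=r(a_k)$ for interior $k$, and $r_k=1$ for exterior $k$. For visible $a_k$, let $I_k$ be the closed, possibly empty, segment of $\mathcal R_k$ on which $|s|$ lies between $r$ and $r_k$.

**Lemma 8.**

1. On $\{|s|=r\}\cup\bigcup I_k$ we have $\varphi_p\le u(p)$. Equality can hold only at $1/p$ with $(0)$ active, or at the tip $\bar a_k$ of a ray with $(k)$ active.
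2. If $(0)$ is active at $p$, then $1/p$ lies on no ray, except possibly as its tip.
3. If an active chain ends in $k\geq1$ and $a_k\neq p$, then $a_k$ is visible.
4. If $(k)$ is active at $p$, then either $|a_k|<r$ or $\bar a_k=1/p$.

*Proof.* (1) For $p\ne0$, we have $\varphi_p\le\log|p|$ on the circle, with equality only at $1/p$. For $p=0$, we have $\varphi_p<u(0)$ there. This also proves (4), since $u_{(k)}(p)=\varphi_p(\bar a_k)$ whenever it is finite.

Next we show that $\varphi_p$ attains its maximum on $I_k$ only at endpoints. Write $p=(t_0+iy)e$ and $\bar s=(t+iy)e$, where $e$ is the unit vector in the direction of $a_k-p$. On $I_k$ we have $t>|t_0|$. The derivative $d\varphi_p/dt$ has the sign of $t_0(t^2+y^2)-t$. If $t_0\le0$, this is negative on $I_k$. If $t_0>0$, it is a convex quadratic that is negative at $t_0$, so for $t>t_0$ it changes sign once, from negative to positive.

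An endpoint of $I_k$ is of one of three kinds. It may lie on $|s|=r$, which was treated above. It may be an exterior tip, where $\varphi_p=u_{(k)}(p)$. Or it may lie on $|s|=r_k$ with $k$ interior. In that case (6.2) gives
$$\varphi_p(s)=\varphi_{a_k}(s)+\operatorname{Re}((p-a_k)s)<u(a_k)+\operatorname{Re}((p-a_k)\bar a_k)\le u(p).$$

(2) Suppose $a_k\in(p,1/\bar p)$. If $k$ is interior, then $u_{(0,k)}(p)=\log|a_k|-|a_k|(|a_k|-|p|)>\log|p|$. If $k$ is exterior, then $u_{(k)}(p)=|pa_k|-1-\log|a_k|>\log|p|$. In both cases $(0)$ is not active.

(3) Let $\alpha$ be the chain, and suppose a visible $a_l$ lies in $(p,a_k)$. If $l$ is interior and $u_\alpha(a_l)$ is finite, then (6.2) gives the contradiction
$$u(p)\ge u_\alpha(p)+\operatorname{Re}\big((a_l-p)\overline{(a_k-a_l)}\big)>u_\alpha(p).$$
Otherwise $\alpha=(k)$ and $r_l<|a_k|\le r$. Then $\bar a_k\in I_l$ is not a tip, and $\varphi_p(\bar a_k)=u(p)$. This contradicts (1) and (2). ∎

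Call $1/p$ a *peak* for $p$ if $(0)$ is active at $p$. Call $\bar a_k\ne\bar p$ a peak if some chain active at $p$ ends in $k$.

**Proposition 9.** Fix a large $L$ and small discs about the peaks. There is a $\kappa>0$ such that, for small $\eta$ and large $R$, both the area part of $\mu$ and the part of $\mu$ outside the discs have total variation $O(e^{N(u(p)-\kappa)})$.

*Proof.* Take $L$ large enough for Proposition 7 to hold with $m=1-\log\delta_0$, both at $p$ and at every interior charge.

For fixed $Q$ and interior $j$, let $m_j$ be the infimum of those $m'$ for which
$$\big||s|-r_j\big|^{1/4}|X_{a_j}(s)|=O(e^{Nm'})$$
on every compact subset of $\Omega_{a_j}\cap\{|s|\le L/2\}$. The function $\psi$ grows at most exponentially in $N$ away from the $\bar a_l$. So (5.2) and the maximum principle near $\bar a_j$ show that $m_j<\infty$.

On the tubes, split
$$\psi_k-\mathbf 1_{|s|>r}\psi=\big(\mathbf 1_{|s|>r_k}-\mathbf 1_{|s|>r}\big)\psi+\big(\psi_k-\mathbf 1_{|s|>r_k}\psi\big).$$
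We list the exponents of all parts of $\mu$ in $|s|\le L/2$, up to terms that tend to $0$ with $\eta$.

(i) The circle part and the first tube term have exponent at most $\varphi_p$. As $\eta\to0$, the support of that tube term shrinks into $I_k$. Lemma 8(1) applies.

(ii) The function $|p|t+\log t-t^2$ decreases for $t\ge1$. So the area part has exponent at most
$$|p|r+\log r-r^2<|p|r-1-\log r\le u(p).$$

(iii) For exterior $k$, (5.2) bounds the exponent of the second tube term by $\operatorname{Re}(p\bar a_k)-\frac12(|a_k|^2+1)$. If $|pa_k|\le1$, this is less than $u_{(k)}(p)$. If $|pa_k|>1$, it is less than $\frac12(1-|p|^{-2})<\log|p|$. In both cases it is less than $u(p)$.

(iv) For interior $k$, the density of the second tube term is a bounded multiple of $e^{N(Q(p,s)-Q(a_k,s))}X_{a_k}(s)$. Apart from the integrable factor $||s|-r_k|^{-1/4}$, its exponent near the point $\bar a_k+t(\bar a_k-\bar p)$ is at most
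$$m_k+\operatorname{Re}((p-a_k)\bar a_k)-t|p-a_k|^2 .$$

Apply these bounds in (5.5) with $p=a_j$. The kernel there is bounded by $C/|t-s|$. A given compact subset of $\Omega_{a_j}$ is at positive distance from the tubes when $\eta$ is small. The singularity is integrable for the area part, and costs only a factor $1+\big|\log||s|-r_j|\big|$ for the circle part. Letting $\eta\to0$ with $Q$ fixed, we obtain
$$m_j\le\max\Big\{u(a_j),\ \max_{k\ne j\text{ interior}}\big[m_k+\operatorname{Re}((a_j-a_k)\bar a_k)\big]\Big\}+o(1).$$

Iterate this inequality by following the maximizing indices. For large $R$, (6.1) shows that no index can repeat. The iteration therefore ends at a term $u(a_k)$, and (6.2) gives
$$m_j\le u(a_j)+o(1).$$

Return to the given $p$ and insert this bound in (iv). By (6.2) and Lemma 8(1), all the exponents in (i)–(iv) are below $u(p)$ by a fixed amount outside the discs. The exponent in (ii) is so everywhere. ∎

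## 7. Proof of Theorem 2

For each $p$ we choose, in this order: $L$, the discs, $\kappa$, $\eta$, a neighbourhood of $p$, and $R$. None of these choices depends on $Q$. Until Section 7.4, assume that no $\bar a_k$ coincides with a peak $1/p$.

### 7.1 The contribution of a peak

We need the form of the density of $\mu$ near each peak.

*Near $1/p$.* Subtract from $\psi$ the part of its defining integral over a slightly larger disc. This part is exponentially smaller than $\Psi$, because $\log|s|-|s|^2<-1-\log|s|$ for $|s|>1$. So we may replace $\psi$ by a holomorphic function $\Psi(1+O(N^{-1}))$.

*Near an exterior $\bar a_k$.* On a small circle about $\bar a_k$, (5.2) shows that $\psi_k-\psi$ is exponentially smaller than $\Psi$, because $-\frac12(|a_k|^2+1)<-1-\log|a_k|$. Lemma 4 and the maximum principle give, inside this circle,
$$\psi_k=\Psi\,(1+O(N^{-1})). \tag{7.1}$$

*Near an interior $\bar a_k$.* We will prove by induction that, in a fixed disc,
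$$\psi_k(s)=e^{-N(Q(a_k,s)-Q(a_k))}\sum_\alpha C_\alpha\big(\sigma_\alpha(s)+O(N^{-1})\big). \tag{7.2}$$
The sum is over the chains ending in $k$ that are active at $a_k$. Each $\sigma_\alpha$ is holomorphic and independent of $N$, with $\sigma_\alpha(\bar a_k)=1$. The error terms are holomorphic.

Assume (7.2) at the interior peaks for $p$. Then Proposition 9 and Lemma 8 give $\mu=\sum_\alpha\mu_\alpha$, up to total variation $O(e^{N(u(p)-\kappa)})$ with a possibly smaller $\kappa>0$. Here $\alpha$ runs over the chains active at $p$, omitting those that end in $j$ if $p=a_j$. The measure $\mu_{(0)}$ lives on an arc through $1/p$. If $\alpha$ ends in $k\ge1$, then $\mu_\alpha$ lives on a short loop around the tip of $\mathcal R_k$.

We claim that, for $z$ near $p$ and $f$ holomorphic and bounded near the peak,
$$\frac N{W_p(z)}\int f(s)\,Q_{zs}(z,s)\,e^{N(Q(z,s)-Q(p,s))}d\mu_\alpha(s)=T^p_\alpha(z)\Big(f(s_\alpha(z))+O\big(N^{-1}\|f\|_\infty\big)\Big). \tag{7.3}$$
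Here $T_\alpha^p$ is $T_\alpha$ with the factor of $\rho$ belonging to $p$, if there is one, removed. Near the peak, $W_p(z)M_p(s)$ is $\rho(z,s)$ with the same factor removed.

For $\alpha=(0)$, the exponential in the integrand is $e^{Ng(z)}e^{NV(z,s)^2}$. Take $V$ as the integration variable, and deform the arc to pass upward through $V=0$. The saddle point method gives the leading term
$$e^{Ng(z)}\frac{f\,Q_{zs}B^*}{2V_sW_pM_p}\quad\text{at }s=S(z).$$
Since $Q_{zs}=2V_zV_s$ there, (2.2) proves (7.3).

For the other chains we use Watson's lemma for loop integrals [O, Ch. 4]. If $\Xi$ is holomorphic, $\Xi(0)=0$ and $\operatorname{Re}\Xi'(0)>0$, then over a short counterclockwise loop around the tip of the negative axis,
$$\frac1{2\pi i}\int F(v)v^{-c_k}e^{N\Xi(v)}dv=\frac{(N\Xi'(0))^{c_k-1}}{\Gamma(c_k)}\big(F(0)+O(N^{-1}\|F\|_\infty)\big).$$
Take $v=(p-a_k)(s-\bar a_k)$. By (7.1) or (7.2), $\Xi'(0)=\zeta_k(z)/(p-a_k)$.

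For interior $k$, this number is close to $1$. For exterior $k$, it is close to $(p-1/\bar a_k)/(p-a_k)$. The latter has positive real part, because $|p|<1/|a_k|$ puts $p$ outside the closed disc with diameter $[1/\bar a_k,a_k]$. Collecting factors gives (2.3), which proves (7.3).

Each $|T_\alpha^p(z)|$ has exponential rate close to $u(p)$. So the remainders above can be absorbed into the relative errors.

### 7.2 The interior charges

Say that $k$ precedes $j$ if $\bar a_k$ is an interior peak for $a_j$. In that case (6.2) is an equality for this pair, so by (6.1) the relation has no cycles. We prove (7.2) by induction along it.

Take $p=a_j$. By (2.1), no $\bar a_k$ equals $1/p$. Evaluate (5.5) by (7.3) with $z=p$, using $Q_{zs}(p,t)=\xi'(t)$ and $t_{\alpha j}=T^p_\alpha(p)\,G(p,s_\alpha(p))^{c_j}$. For $s$ near $\bar a_j$ this gives
$$\psi_j(s)=e^{-NQ(a_j,s)}M_p(s)\sum_\alpha\frac{t_{\alpha j}}N\left(\frac{G(p,s)^{-c_j}}{\xi_{\alpha j}-\xi(s)}+O(N^{-1})\right).$$
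We have $M_p(\bar a_j)=\rho_j(a_j,\bar a_j)$ and $G(p,\bar p)=Q_{zs}(p,\bar p)$. So this is (7.2) for $j$, with the constants (2.4). The induction is complete.

For bounded $x$, (4.1) gives
$$K(p+x/N,s)=N^{c_j+1}Q_{zs}(p,s)\big(G(p,s)^{c_j}E_{c_j}(x\xi(s))+O(N^{-1})\big).$$
Then (5.4) and (7.3) give the formula in (b), summed over the active chains not containing $j$.

### 7.3 Ordinary points

If $p$ is not a charge, then $c=0$ and $K=N(Q_{zs}+O(N^{-1}))e^{ND}$. In a small neighbourhood of $p$, (5.4) and (7.3) give
$$P(z)=\sum_{\alpha\text{ active at }p}T_\alpha(z)\big(1+O(N^{-1})\big). \tag{7.4}$$

### 7.4 Two coinciding peaks

Let $p=1/\bar a_k$, with $(0)$ and hence $(k)$ active. By (2.1), $p$ is not a charge. The other peaks contribute as in (7.4).

In the disc about $\bar a_k$, (5.2) lets us replace $\psi$ by $\psi_k$ with an exponentially smaller error. The circle and tube parts then join into a single contour. It follows $|s|=r$ and passes $\bar a_k$ on the inner side.

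Put $v=V(z,\bar a_k)$ and $t=v-V(z,s)$. By (7.1), this contour contributes to $P(z)$ the quantity
$$I(z)=e^{Ng(z)}\frac{\sqrt N}{i\sqrt\pi}\int\big(F(z,t)+O(N^{-1})\big)\,t^{-c_k}e^{N(t-v)^2}dt .$$
The path runs upward, close to the imaginary axis, and passes to the right of $0$. Its endpoints are at a fixed distance from $0$, and we take the neighbourhood of $p$ so small that $|v|$ is much less than this distance. The function $F$ is holomorphic and zero-free, and the error term is holomorphic. The computation for $\alpha=(0)$ above shows that $e^{Ng(z)}F(z,v)v^{-c_k}=T_{(0)}(z)$.

Suppose first that $x=\sqrt{2N}\,v$ is bounded. Rescale $t$ by $\sqrt{2N}$, and use the standard formula
$$\frac1{i\sqrt{2\pi}}\int_{1-i\infty}^{1+i\infty}t^{-c}e^{(t-x)^2/2}dt=e^{x^2/4}D_{-c}(x).$$
This shows that $I$ equals the expression in (c).

Now let $z$ be near a point $z_0\ne\beta_k$, and put $v_0=V(z_0,\bar a_k)\neq0$. Move the path to the vertical line through $v$, adding a loop around the cut if necessary. There are three cases.

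- If $|\arg v_0|<3\pi/4$, the loop is absent or exponentially smaller, and $I=T_{(0)}(1+O(N^{-1}))$.
- If $|\arg(-v_0)|<\pi/4$, the line is exponentially smaller, and Watson's lemma gives $I=T_{(k)}(1+O(N^{-1}))$.
- If $|\arg v_0|=3\pi/4$, both terms occur.

These cases match the definition of dominance. Indeed, $v/(z/\beta_k-1)$ is close to $1/\sqrt2$. So $|z|<|\beta_k|$ when $|\arg(-v)|\le\pi/4$, and $|z|>|\beta_k|$ when $|\arg v|\le\pi/4$. Moreover $U_{(k)}-U_{(0)}=\operatorname{Re}v^2$ for $|z|\le|\beta_k|$. Thus $I$ consists of exactly those of the two terms whose $U_\alpha(z_0)$ is largest.

### 7.5 Conclusion

As $z\to p$ and $R\to\infty$, every chain satisfies $\limsup U_\alpha(z)\le u_\alpha(p)$. For active chains, $U_\alpha(z)\to u(p)$. The only exception is the chain $(k)$ in Section 7.4, and there $(0)$ is also active. These statements follow from Lemma 1 and Lemma 8(4), together with (2.1).

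Hence, for $z_0$ near $p$ and $R$ large, every chain dominant at $z_0$ is active at $p$. Active chains that are not dominant at $z_0$ contribute exponentially less near $z_0$ and can be dropped. This proves (a)–(c) in a neighbourhood of $p$ that does not depend on $Q$.

Choose $\delta_2>0$ so small that only $(0)$ is active for $1-\delta_2\le|p|\le1$, and no $|a_j|$ lies between $1-2\delta_2$ and its reciprocal. Cover $|p|\le1-\delta_2$ by finitely many of the neighbourhoods, including those of the interior charges, and take the largest $R$. The $c_j$ affect this choice only through the constant $C_0$ in Lemma 5, which depends only on $\max c_j$.

For large $R$, the function $P/T_{(0)}$ is holomorphic on $|z|\ge1-\delta_2$, including $\infty$. It is $1+O(N^{-1})$ on the boundary circle, and hence throughout by the maximum principle. This completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** If $\alpha j$ is dominant at some point, then $\alpha$ maximizes $U_\alpha(a_j)$ among chains not containing $j$. By hypothesis, $\alpha$ is then unique. So distinct chains dominant at the same point have distinct last entries.

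The difference of their functions $U_\alpha$ is harmonic. It is nonconstant because $2\partial U_\alpha$ is within $o(1)$ of $1/z$ or of $\bar a_k$, according to the last entry. Hence $\mathcal S$ has zero area. It contains all the points excluded in Theorem 2(a).

Near any $z_0\notin\mathcal S$, formula (2.5) has a single zero-free term. So $P_N$ has no zeros there for large $N$, and $N^{-1}\log|P_N(z_0)|\to U(z_0)$.

The subharmonic functions $N^{-1}\log|P_N|$ are locally bounded above, uniformly in $N$, and converge almost everywhere. They therefore converge to $U$ in $L^1_{\rm loc}$. Applying $\Delta/2\pi$ gives the limit of the zero counting measures.

The last assertion holds because every chain dominant at $a_j$ is active there. ∎
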